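\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vcentermath]{youngtab}
\usepackage{fullpage}
\usepackage{hyperref}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\End{End}
\DeclareMathOperator\add{add}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\tp{top}
\DeclareMathOperator\lift{lift}
\DeclareMathOperator\irr{Irr}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand{\new}[1]{\textbf{#1}}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A cluster monomial in every Littlewood--Richardson multiplicity space}
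\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that every nonzero tensor product multiplicity space of $GL(m)$ contains the class of a Mirkovi\'c--Vilonen cycle which is a cluster monomial. It follows that the centralizer of a nilpotent operator has an open orbit on the invariant subspaces of any possible type and cotype. In types $D$ and $E$, multiplicity spaces contain cluster monomials after the weights are dilated, and the dilation cannot be omitted.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main result}
Littlewood--Richardson coefficients count Mirkovi\'c--Vilonen (MV) cycles. We prove that whenever the count is nonzero, the class of one of these cycles is a cluster monomial.

Fix partitions $\kappa,\lambda,\nu$ with at most $m$ parts and $|\nu|=|\kappa|+|\lambda|$, and put $\mu=\nu-\kappa$. Write $\cT(\lambda)_\mu$ for the semi-standard tableaux with shape $\lambda$ and weight $\mu$. The entries $\le j$ of a tableau $\tau$ fill a shape $\lambda^{(j)}_\tau$, and these shapes form its GT-pattern. The \new{Lusztig datum} of $\tau$ records the number $n_{ab}$ of entries $b$ in row $a$, for $a<b$. We write $d\tau$ for the tableau whose GT-pattern is $d$ times that of $\tau$. We call $\tau$ \new{$\kappa$-dominant} if
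\begin{equation}\label{eq:LR}
\sum_{a\le i}n_{a,j+1}-\sum_{a<i}n_{aj}\le\kappa_j-\kappa_{j+1}\qquad(1\le i\le j<m).
\end{equation}
By the Littlewood--Richardson rule, the number of $\kappa$-dominant tableaux in $\cT(\lambda)_\mu$ is the multiplicity $c^\nu_{\kappa\lambda}$ of $L(\nu)$ in $L(\kappa)\otimes L(\lambda)$. The corresponding \new{multiplicity space} is
\[
L(\lambda)^\kappa_\mu=\{u\in L(\lambda)_\mu: e_i^{\langle\kappa,\alpha_i^\vee\rangle+1}u=0\text{ for all }i\}\cong\Hom_{GL(m)}(L(\nu),L(\kappa)\otimes L(\lambda)).
\]

Let $U\subset GL(m,\CC)$ be the upper unitriangular group. We embed $L(\lambda)$ in $\CC[U]$ by sending $u$ to the function whose value at $g$ is the coefficient of the highest weight vector in $gu$. The MV cycles of coweight $(\lambda,\mu)$ give a basis of $L(\lambda)_\mu$. We label it by tableaux through the isomorphism of crystals, and denote its elements by $b_\tau\in\CC[U]$. The $b_\tau$ with $\tau$ $\kappa$-dominant form a basis of $L(\lambda)^\kappa_\mu$ \cite{BKK}. On the other hand, $\CC[U]$ is a cluster algebra \cite{BFZ,GLS11}. A \new{cluster monomial} is a product of cluster variables, frozen ones included, from a single seed.

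\begin{example}\label{ex:leclerc}
Let $m=6$, $\kappa=\lambda=(2,2,1,1)$ and $\nu=(3,3,2,2,1,1)$. The $\kappa$-dominant tableaux are
\[
\young(15,26,3,4)\qquad\young(13,25,4,6)\qquad\young(13,24,5,6)
\]
The first and last give minors. The middle one has the Lusztig datum of Leclerc's imaginary vector \cite{Lec}, and does not give a cluster monomial.
\end{example}

\begin{maintheorem}\label{thmA}
If $c^\nu_{\kappa\lambda}\ne0$, then there is a $\kappa$-dominant $\tau\in\cT(\lambda)_\mu$ such that $b_\tau$ is a cluster monomial. Moreover $b_{d\tau}=b_\tau^d$ for all $d\ge1$, and these vectors also lie in the dual canonical and dual semicanonical bases.
\end{maintheorem}

This has a consequence in linear algebra. Let $t$ be a nilpotent operator of Jordan type $\nu$ on a complex vector space $E$. The \new{Hall variety} $\mathcal H^\nu_{\kappa\lambda}$ consists of the $t$-stable subspaces $A\subset E$ such that $t$ has Jordan type $\kappa$ on $A$ and $\lambda$ on $E/A$.

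\begin{maintheorem}\label{thmB}
If $c^\nu_{\kappa\lambda}\neq0$, then the centralizer of $t$ in $GL(E)$ has an open orbit in $\mathcal H^\nu_{\kappa\lambda}$.
\end{maintheorem}

The spaces $L(\lambda)^\kappa_\mu\subset\CC[U]$ are defined in the same way for dominant weights of any simple group. Among the simply-laced groups, the existence statement in Theorem \ref{thmA} characterizes type $A$.

\begin{maintheorem}\label{thmC}
In types $D$ and $E$, if $L(\lambda)^\kappa_\mu\ne0$, then $L(d\lambda)^{d\kappa}_{d\mu}$ contains a cluster monomial for some $d\ge1$. If $\kappa=\lambda=\nu$ is the highest root, then $L(\lambda)^\kappa_\mu$ is nonzero and contains no cluster monomial.
\end{maintheorem}

The content of Theorem \ref{thmA} is thus that no dilation is needed. The key step is Proposition \ref{minhive}: a nonempty hive polytope with integral border has a lattice point with no other \emph{real} point of the polytope below it. Sections \ref{s:trop} and \ref{s:mod} turn such a point into a cluster monomial.

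\subsection{Applications and relation to other work}
\subsubsection{Comparing bases}
For dominant $\mu$, Dranowski \cite{Dra} indexes the generalized orbital varieties of a Mirkovi\'c--Vybornov slice by $\cT(\lambda)_\mu$ and realizes them as dense subsets of MV cycles. The appendix to \cite{BKK} uses this to separate the MV basis from the dual semicanonical basis, at twice the middle tableau of Example \ref{ex:leclerc}. Recently Fell, Goertzen, Maltoni, Romanov and Zhang \cite{FGMRZ} expressed the dual canonical basis in the MV basis by characteristic cycle multiplicities. Theorem \ref{thmA} finds, in every nonzero multiplicity space, a vector all of whose powers are common to the three bases.

\subsubsection{The Littlewood--Richardson semigroup}
The triples with $c^\nu_{\kappa\lambda}\ne0$ form a semigroup \cite{Zel}, which is saturated by Knutson and Tao \cite{KT}. Theorem \ref{thmA} describes generators for it. For $SL(m)$, each cluster variable has a smallest triple whose multiplicity space contains it, and by (M1) below the smallest triple of a cluster monomial is the sum of those of its factors. So every triple in the semigroup is a sum of triples of variables from one seed and a triple of the form $(\kappa',\lambda',\kappa'+\lambda')$.

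\subsubsection{Smallest lifts}
Knutson and Tao show that a generic positive functional on a hive polytope is maximized at a lattice point. Buch \cite[\S5]{Buch} proposed proving the same for the minimum, as a route to Fulton's conjecture. Proposition \ref{minhive} is a weaker statement which suffices for that purpose. Indeed, if $c^\nu_{\kappa\lambda}=1$, the only lattice point maximizes all positive functionals, so it lies above the whole polytope. It is also minimal, so the polytope is a point. Fulton's conjecture was first proved in \cite{KTW}.

\subsubsection{Sources of the method}
We use the largest lifts of \cite{KT} in an essential way. The Legendre transform in \S\ref{ss:legendre} is a form of the known duality which transposes partitions, compare \cite{KTW,BCDLT}. Hives are identified with tropical points or $g$-vectors in \cite{GS,Fei,Mag}. The order used in \S\ref{s:trop} is close to Qin's dominance order \cite{QinB,RS}, and Lemma \ref{connected} is a standard device from multi-objective linear programming \cite{YZ}. Lemma \ref{generic} is a version of results of \cite{BK,GLS12,Pla}.

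We do not settle the conjecture that every rigid module over a preprojective algebra is reachable by mutations. We also give no bound for $d$ in Theorem \ref{thmC}.

\section{Minimal hives}\label{s:hives}
Fix an integer $r\ge\max(\nu_1,3)$, and consider the triangles
\[
\Delta=\{(i,j)\in\RR^2:0\le i\le j\le m\},\qquad
\nabla=\{(p,q)\in\RR^2:p,q\ge0,\ p+q\le r\}.
\]
We cut $\Delta$ into small triangles along the lines where $i$, $j$ or $j-i$ is an integer, and $\nabla$ along the lines where $p$, $q$ or $p+q$ is an integer. A \new{hive} on either one is a concave function which is affine on each small triangle. It is \new{integral} if its values at integer points are integers. Its \new{border} is its restriction to the boundary. A \new{$d$-hive} on $\nabla$ is defined in the same way, using the lines where $p$, $q$ or $p+q$ lies in $\frac1d\ZZ$.

Concavity amounts to the \new{rhombus inequalities}: if two small triangles share an edge, the sum of the values at the ends of that edge is at least the sum at the other two vertices. Adding such inequalities gives two facts.
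\begin{itemize}
\item[(H1)] The corresponding inequality holds for any parallelogram tiled by translates of a rhombus. If it is an equality, then it is an equality on each tile.
\item[(H2)] The slope along an edge lies between the least and greatest slopes along the parallel side of the big triangle.
\end{itemize}

To a tableau $\tau\in\cT(\lambda)_\mu$ we attach the array
\[
h_\tau(i,j)=\kappa_1+\dots+\kappa_j+\lambda^{(j)}_1+\dots+\lambda^{(j)}_i\qquad(0\le i\le j\le m).
\]
Its slopes along the sides $i=0$, $j=m$ and $i=j$ are the parts of $\kappa$, $\lambda$ and $\nu$. We say that it has \new{border $(\kappa,\lambda,\nu)$}. Two families of rhombus inequalities are the interlacing conditions of a GT-pattern, and the third is \eqref{eq:LR}. So $\tau\mapsto h_\tau$ is a bijection from $\kappa$-dominant tableaux to integral hives with this border.

\begin{proposition}\label{minhive}
If $c^\nu_{\kappa\lambda}\ne0$, then there is an integral hive $h$ with border $(\kappa,\lambda,\nu)$ such that the only real hive $h'\le h$ with this border is $h$ itself.
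\end{proposition}

\subsection{Largest lifts cannot be refined}
We recall what we need from \cite{KT}, in the form given by Buch. The \new{flatspaces} of a hive are its maximal domains of linearity. A border is \new{regular} if it is strictly concave at every integer point interior to a side.

Suppose that every flatspace is a small triangle or a small rhombus. The \new{graph} of the hive then has a red vertex for each side of a flatspace and a blue vertex for each triangular flatspace. Each blue vertex is joined to its three sides, and opposite sides of each rhombic flatspace are joined.

\begin{theorem}[{\cite{KT}, \cite[\S\S2--4]{Buch}}]\label{KT}
There is a linear combination $\omega$ of the values at the interior integer points of $\nabla$, with positive coefficients, for which the following hold.
\begin{enumerate}
\item For each border $\beta$ of a real hive, a unique hive $\lift(\beta)$ with border $\beta$ maximizes $\omega$.
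\item The map $\lift$ is continuous and piecewise linear on the cone of borders, and sends integral borders to integral hives.
\item If $\beta$ is regular, then the flatspaces of $\lift(\beta)$ are small triangles and small rhombi, and its graph has no cycles.
\end{enumerate}
\end{theorem}

The functional $\omega$ sees only integer points. Nevertheless a largest lift stays maximal on every finer grid.

\begin{lemma}\label{tight}
Let $f$ be a $d$-hive on $\nabla$ with the same border as $g=\lift(\beta)$. If $f\ge g$, then $f=g$.
\end{lemma}
\begin{proof}
Suppose first that $\beta$ is regular. By (H1), the values of $f$ at the integer points are those of a hive. Since $g$ maximizes $\omega$, we have $f=g$ at these points. Call a side of a flatspace of $g$ \emph{bent} if $f$ is not affine on it. No side on the boundary is bent.

Consider a rhombic flatspace with vertices $O,O+a,O+b,O+a+b$. By (H1),
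\[
f(O+sa+s'b)=f(O+sa)+f(O+s'b)-f(O)\qquad(s,s'\in\tfrac1d\ZZ\cap[0,1]).
\]
So a side is bent exactly when the opposite side is, and $f$ is affine on the rhombus if no side is bent.

Next consider a triangular flatspace with vertices $O,O+a,O+b$, and suppose that the two sides through $O$ are not bent. Then $f-g$ vanishes on them. By (H1) for the parallelogram with corners $O$ and $O+sa+s'b$, we have $f\le g$ at every vertex of the fine grid in this triangle. Hence $f=g$ on the triangle. In particular no triangular flatspace has exactly one bent side.

It follows that the bent red vertices and their blue neighbours span a subgraph in which all degrees are at least two. The graph has no cycles, so no side is bent, and $f=g$.

Now let $\beta$ be arbitrary. It lies in a closed convex cone of borders, of full dimension, on which $\lift$ is linear. Regular borders are dense, so this cone contains a regular border $\beta_0$. Then $\beta+\beta_0$ is regular, and the first case applies to $f+\lift(\beta_0)\ge\lift(\beta+\beta_0)$.
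\end{proof}

\subsection{Transposing a hive}\label{ss:legendre}
For a hive $h$ on $\Delta$ and a $d$-hive $f$ on $\nabla$, define concave functions on $\nabla$ and $\Delta$ by
\[
h^\vee(p,q)=\min_{(i,j)\in\Delta}\big(ip+jq-h(i,j)\big),\qquad
f^\wedge(i,j)=\min_{(p,q)\in\nabla}\big(ip+jq-f(p,q)\big).
\]
Both transforms reverse inequalities, and $f^{\wedge\vee}\ge f$. They trade denominators in the values of a hive for denominators in the grid.

\begin{lemma}\label{legendre}
Let $h$ be a hive with border $(\kappa,\lambda,\nu)$ such that $dh$ is integral.
\begin{enumerate}
\item $h^\vee$ is a $d$-hive, and it is an integral hive if $d=1$. Its border depends only on $(\kappa,\lambda,\nu)$, and $h^{\vee\wedge}=h$.
\item If $g$ is an integral hive with the same border as $h^\vee$, then $g^\wedge$ is an integral hive with border $(\kappa,\lambda,\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
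(1) The set where the minimum defining $h^\vee(p,q)$ is attained is convex, and is a union of vertices, edges and small triangles. If it contains an edge, then $p$, $q$ or $p+q$ is the slope of $h$ along that edge, and so lies in $\frac1d\ZZ$. On each open triangle of the fine grid the minimizer is therefore a single vertex, which is constant by continuity. Thus $h^\vee$ is a $d$-hive. The minimum is always attained at an integer point, which gives integrality when $d=1$.

By (H2), every gradient of $h$ lies in $\nabla$. Hence $h^{\vee\wedge}=h$. For the same reason $ip+jq-h(i,j)$ is non-increasing in $j$ if $q=0$, non-increasing in $i$ if $p=0$, and non-decreasing in the direction $(1,1)$ if $p+q=r$. So for $(p,q)$ on the boundary of $\nabla$, the minimum is attained on the boundary of $\Delta$.

(2) The first argument, with the triangles exchanged, shows that $g^\wedge$ is an integral hive. The gradients of $h^\vee$ lie in $\Delta$, and by (H2) so do those of $g$. So $ip+jq-g(p,q)$ is non-increasing in $p$ if $i=0$, non-decreasing in $q$ if $j=m$, and non-increasing in the direction $(-1,1)$ if $i=j$. The same is true with $h^\vee$ in place of $g$. Hence $g^\wedge$ and $h^{\vee\wedge}=h$ agree on the boundary of $\Delta$.
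\end{proof}

\begin{proof}[Proof of Proposition \ref{minhive}]
Take any integral hive $h_0$ with border $(\kappa,\lambda,\nu)$, and let $g$ be the largest lift of the border of $h_0^\vee$. By Theorem \ref{KT} and Lemma \ref{legendre}, $h=g^\wedge$ is an integral hive with border $(\kappa,\lambda,\nu)$.

The hives $h'\le h$ with this border form a rational polytope, so it is enough to consider those for which some $dh'$ is integral. Then $h'^\vee$ is a $d$-hive with the same border as $g$, and $h'^\vee\ge h^\vee\ge g$. Lemma \ref{tight} gives $h'^\vee=g$. Therefore $h'=h'^{\vee\wedge}=h$.
\end{proof}

\section{Minimal tropical points}\label{s:trop}
This section proves the auxiliary criterion by which we shall recognize cluster monomials.

\subsection{Tropical points}
Let $\cA$ be a skew-symmetric cluster algebra of geometric type with $n$ mutable variables in each seed. We assume that its extended exchange matrix $(b_{ik})$ has rank $n$, and that it admits a reddening sequence. In a seed $t$, put $\hat y_k=\prod_ix_i^{b_{ik}}$. For $S\subset\{1,\dots,n\}$, let $\cA_S$ be obtained by freezing the variables of $t$ outside $S$. We use the following results.
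\begin{itemize}
\item[(C1)] Every cluster variable is $x^gF(\hat y)$, where $x^g$ is a Laurent monomial in $t$, and $F$ is a polynomial with nonnegative coefficients and constant term $1$ \cite{FZ,GHKK}.
\item[(C2)] Setting $\hat y_k=0$ in $F$ for all $k\notin S$ turns $x^gF(\hat y)$ into a cluster monomial of $\cA_S$ times a Laurent monomial in the frozen variables of $\cA_S$ \cite{QinF}.
\item[(C3)] Every seed of $\cA$ or of $\cA_S$ has a reddening sequence \cite{Mul}. By the separation formulas of \cite{FZ}, such a sequence leads from $t$ to a seed $t^-$ in which, after relabelling,
\[
x_k^-=p_kx_k^{-1}F_k(\hat y),\qquad \hat y_k^-=\hat y_k^{-1}\prod_{i=1}^nF_i(\hat y)^{b^-_{ik}}.
\]
Here $p_k$ is a frozen Laurent monomial and $F_k$ is as in (C1).
\end{itemize}

A \new{tropical point} $v$ assigns a real number to each cluster variable, frozen or mutable, so that every exchange relation holds in the form
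\begin{equation}\label{eq:exch}
v(x_k)+v(x_k')=\sum_i[-b_{ik}]_+\,v(x_i)+[v(\hat y_k)]_+ .
\end{equation}
Here $[s]_+=\max(s,0)$, and $v$ is extended to subtraction-free expressions by turning products into sums and sums into maxima. The values on any seed are global coordinates on the space $V$ of tropical points. By (C1), each function $v\mapsto v(x)$ is convex, piecewise linear and positively homogeneous in each of these coordinate systems.

The \new{chamber} of a seed is the set where all its $v(\hat y_k)$ are $\le0$. A point is \new{reachable} if it lies in a chamber. If $v(\hat y_k)=0$, then mutation at $k$ changes none of the values $v(\hat y_j)$. We call $w$ \new{flat} if all the $w(\hat y_k)$ vanish, in one seed and hence in all. By (C1), adding a flat point $w$ in coordinates gives $(v+w)(x)=v(x)+w(x)$ for every cluster variable $x$.

Let $\Gamma$ be a finite set of mutable cluster variables which contains those of some seed. We call $v$ \new{$\Gamma$-minimal} if no $v'\ne v$ has the same frozen values as $v$ and satisfies $v'\le v$ on $\Gamma$. This property persists when $\Gamma$ is enlarged.

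\begin{proposition}\label{criterion}
Every $\Gamma$-minimal point is reachable.
\end{proposition}

We need two lemmas.

\begin{lemma}\label{red}
The function $H_t(v)=\sum_k\big(v(x_k)+v(x_k^-)-v(p_k)\big)$ is nonnegative, and vanishes exactly on the chamber of $t$. On that chamber $v(\hat y_k^-)=-v(\hat y_k)$. If $\Gamma$ contains the mutable variables of $t$ and $t^-$, then every point of that chamber is $\Gamma$-minimal.
\end{lemma}
\begin{proof}
We have $H_t(v)=\sum_kv(F_k(\hat y))$. By (C2) with $S=\{k\}$, the polynomial $F_k$ contains the terms $1+\hat y_k$. So $H_t(v)\ge\sum_k[v(\hat y_k)]_+$. On the chamber every $v(F_k(\hat y))$ is zero, which gives the first two claims. If $v$ is in the chamber, and $v'\le v$ on $\Gamma$ with the same frozen values, then $0\le H_t(v')\le H_t(v)=0$. Hence $v'$ and $v$ agree on $t$.
\end{proof}

\begin{lemma}\label{connected}
Let $f_1,\dots,f_s$ be piecewise linear functions on a polyhedron $K$. Let $D\subset\RR^s$ be a connected set such that $\sum a_if_i$ is convex and bounded below on $K$ for each $a\in D$. Then the union over $a\in D$ of the sets of minimizers is connected.
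\end{lemma}
\begin{proof}
Subdivide $K$ into a finite polyhedral complex on whose cells all $f_i$ are affine. Each set of minimizers is a nonempty convex union of cells. For a cell $C$, let $D_C$ be the set of $a\in D$ whose minimizers include $C$. These finitely many closed sets cover $D$. If $D_C$ meets $D_{C'}$, then $C$ and $C'$ lie in one convex set of minimizers. The claim follows because $D$ is connected.
\end{proof}

\subsection{Reaching a minimal point}
\begin{proof}[Proof of Proposition \ref{criterion}]
We use induction on $n$, the case $n=0$ being trivial. Fix a seed $t$ and use its coordinates. Enlarge $\Gamma$ to the set of mutable variables of a finite connected family of seeds containing $t$, $t^-$ and $t^{--}$. Let $P$ be the set of $\Gamma$-minimal points. By Lemma \ref{red}, it contains the chambers of $t$ and $t^-$.

For $a\in\RR^\Gamma$, put $f_a(v)=\sum_{x\in\Gamma}a_xv(x)$. By linear programming duality, $v\in P$ exactly when $v$ minimizes some $f_a$ with all $a_x>0$ among the points with its frozen values. Equivalently, $v$ minimizes $f_a+\phi$ on $V$ for such an $a$ and some linear function $\phi$ of the frozen values. So $P$ is a union of cones of a finite complete fan on which the functions in $\Gamma$ are linear. Let $C$ be one of the cones in $P$.

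\smallskip
\emph{Step 1. Every cluster variable is linear on $C$. A chamber which meets the relative interior of $C$ contains $C$.}

Let $v$ be a convex combination of $v_1,v_2\in C$, and let $v'$ be the same combination formed in the coordinates of another seed. Then $v'$ has the same frozen values as $v$, and $v'\le v$ on $\Gamma$ by convexity. Hence $v'=v$, which proves the first claim. By \eqref{eq:exch}, each $[v(\hat y_k)]_+$, in any seed, is then linear and nonnegative on $C$. If it vanishes at a relative interior point, it vanishes on $C$.

\smallskip
\emph{Step 2. If $C$ contains a reachable point $u$ which is not flat, then $C$ lies in a chamber.}

Work in a seed whose chamber contains $u$, and let $S=\{k:u(\hat y_k)=0\}$. This is a proper subset of $\{1,\dots,n\}$. For $x\in\Gamma$, let $\bar x$ be the truncation in (C2). On a neighbourhood $W$ of $u$, the discarded terms of $F(\hat y)$ have negative value, so $v(x)=v(\bar x)$ there. Let $\Gamma_S$ consist of the mutable variables of $\cA_S$ which occur in the present seed or in some $\bar x$.

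Choose $v\in W$ in the relative interior of $C$. We claim that $v$ is $\Gamma_S$-minimal for $\cA_S$. Otherwise some $v'\ne v$ agrees with $v$ on the frozen variables of $\cA_S$, and satisfies $v'\le v$ on $\Gamma_S$. By convexity we can move $v'$ towards $v$ until it lies in $W$. Then $v'\le v$ on $\Gamma$, contradicting $v\in P$.

By induction, mutations in $S$ lead to a seed in which $v(\hat y_k)\le0$ for $k\in S$. In this seed $u(\hat y_k)$ is still zero for $k\in S$ and negative for $k\notin S$. So its chamber contains $(1-\varepsilon)u+\varepsilon v$ for small $\varepsilon>0$, and Step 1 applies.

\smallskip
Since there are finitely many cones, Steps 1 and 2 have two consequences. The reachable points of $P$ form a closed set. Moreover,
\begin{equation}\label{eq:spread}
\text{a connected set of non-flat points of $P$ is entirely reachable if one of its points is.}
\end{equation}
Let $B$ be the square exchange matrix, whose rank does not depend on the seed.

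\smallskip
\emph{Step 3. The case where $B$ is singular.}

Choose $z\ne0$ in the kernel of the square exchange matrix of $t^-$. Then $\delta(v)=\sum_kz_kv(\hat y_k^-)$ is a linear function of the frozen values, and it vanishes at flat points. By the rank assumption and Lemma \ref{red}, the vector $(v(\hat y^-_k))_k$ takes every nonpositive value on the chamber of $t^-$, and every nonnegative value on the chamber of $t$. So each of the hyperplanes $\delta=\pm1$ contains a reachable point of $P$.

Apply Lemma \ref{connected} to such a hyperplane $K$, and to the convex set of those $f_a+\phi$ with all $a_x>0$ which are bounded below on $K$. It shows that $P\cap K$ is connected. By \eqref{eq:spread}, all points of $P$ with $\delta\ne0$ are reachable.

It remains to see that these points are dense in $P$. Let $v\in P$ minimize $f_a$ for its frozen values, with all $a_x>0$, and let $f'$ be the directional derivative of $f_a$ at $v$. It is convex, piecewise linear, and nonnegative on directions with zero frozen part. It is therefore bounded below on directions with a fixed frozen part, which we choose so that $\delta\ne0$. Let $w$ minimize it there. For small $\varepsilon>0$, the point $v+\varepsilon w$ is a local, hence global, minimizer of $f_a$ for its own frozen values. It lies in $P$ and has $\delta\ne0$.

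\smallskip
\emph{Step 4. The case where $B$ is invertible.}

Now $n\ge2$, and there is exactly one flat point with any given frozen values. Subtracting it, we reduce to the subspace $V_0$ where the frozen values vanish. By Lemma \ref{red}, $H_t+H_{t^-}$ is positive on $V_0\setminus\{0\}$. Perturbing its coefficients gives $c\in\RR^\Gamma_{>0}$ with $f_c>0$ on $V_0\setminus\{0\}$. Put
\[
K=\{v\in V_0:f_c(v)\le1\},\qquad D=\{a\in\RR^\Gamma_{\ge0}:f_a(v)<0\text{ for some }v\in V_0\}.
\]

The set $D$ is connected. Indeed, it is the union of the convex sets $\{a\ge0:f_a(v)<0\}$, and each nonempty one contains a coordinate vector. The coordinate vectors of the variables of one seed lie in a common such set, because $v$ can be negative on all of them. Finally, adjacent seeds share a mutable variable.

We claim that the minimizers on $K$ of the $f_a$ with $a\in D$ make up the set $\Sigma=\{v\in P\cap V_0:f_c(v)=1\}$. If $f_a$ has minimum $-s<0$ at $v$, then $f_c(v)=1$, and $v$ minimizes $f_{a+sc}$ on $V_0$. So $v\in\Sigma$. Conversely, a point $v\in\Sigma$ minimizes some $f_a$ on $V_0$ with all $a_x>0$, and the minimum is zero by homogeneity. For small $\varepsilon>0$ we have $a-\varepsilon c\in D$, and $v$ minimizes $f_{a-\varepsilon c}$ on $K$.

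By Lemma \ref{connected}, $\Sigma$ is connected. It contains no flat point and meets the chamber of $t$. Now \eqref{eq:spread} completes the proof.
\end{proof}

\section{Rigid modules and MV cycles}\label{s:mod}
Let $\Lambda$ be the preprojective algebra of a Dynkin quiver $Q$, with simple modules $S_i$ and projective modules $P_i$. It is self-injective. Write $[X,M]=\dim\Hom_\Lambda(X,M)$, and let $\tp_iM$ and $\soc_iM$ be the multiplicities of $S_i$ in the top and socle of $M$. Each module has a character $\varphi_M\in\CC[U]$, with $\varphi_{M\oplus M'}=\varphi_M\varphi_{M'}$. We use the convention in which $e_i$ removes submodules. Thus a monomial in the $e_i$ of weight $\beta$ kills $\varphi_M$ unless $M$ has a submodule of dimension vector $\beta$. We recall the following.
\begin{itemize}
\item[(M1)] The components $Y$ of the module varieties of $\Lambda$ are the closures of the sets of modules whose restriction to $Q$ has a given isomorphism class. The characters $\varphi_Y$ of their general modules form the dual semicanonical basis, which is biperfect. The space $L(\lambda)_\mu$ is spanned by the $\varphi_Y$ whose general module has dimension vector $\gamma=\lambda-\mu$ and $\tp_i\le\langle\lambda,\alpha_i^\vee\rangle$ for all $i$. The subspace $L(\lambda)^\kappa_\mu$ is spanned by those which also have $\soc_i\le\langle\kappa,\alpha_i^\vee\rangle$. We denote the set of the latter components by $\irr^\nu_{\kappa\lambda}$. See \cite{Lus,GLS05,BKK}.
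\item[(M2)] The seeds of $\CC[U]$ correspond to the \new{reachable} basic maximal rigid modules $T=\bigoplus T_k$. The cluster variables are the $\varphi_{T_k}$, and the $\varphi_{P_i}$ are frozen. The matrix $([T_j,T_k])$ is invertible, and the extended exchange matrix has full rank. The kernel of a right $\add T$-approximation lies in $\add T$. Mutation is given by exact sequences
\[
0\to T_k\to E_k\to T_k'\to0,\qquad 0\to T_k'\to E_k'\to T_k\to0,
\]
with $E_k,E_k'\in\add(T/T_k)$ and $\dim\Ext^1(T_k',T_j)=\delta_{jk}$. We choose signs so that $\hat y_k=\varphi_{E_k}/\varphi_{E'_k}$. Cluster monomials are dual semicanonical. See \cite{GLS06}.
\item[(M3)] The module $T^\circ=\bigoplus_X\Lambda\otimes_{\CC Q}X$, summed over the indecomposable representations of $Q$, is reachable. Each $S_i$ is a summand of a reachable module. The syzygy functor and its inverse preserve reachability, and there is a reddening sequence, for either choice of signs. In particular $\rad P_i$ and $P_i/\soc P_i$ are summands of reachable modules. See \cite{GLS11}, especially \S13.
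\end{itemize}
So \S\ref{s:trop} applies to $\CC[U]$. We write $v(X)$ for $v(\varphi_X)$.

\subsection{Components as tropical points}
For a component $Y$, let $v_Y(X)$ be the value of $[X,M]$ at a general $M\in Y$.

\begin{lemma}\label{generic}
The function $v_Y$ is a tropical point. If it lies in the chamber of $T$, then the general module of $Y$ lies in $\add T$.
\end{lemma}
\begin{proof}
Fix a dimension vector and a reachable $T$. Let $\cS_T(w)$ be the set of modules with $[T_k,M]=w_k$ for all $k$, and suppose it is nonempty. For $M\in\cS_T(w)$, evaluation gives an exact sequence $0\to T^1\to T^0\to M\to0$ with $T^0=\bigoplus T_k^{w_k}$ and $T^1\in\add T$. The functor $\Hom(T,-)$ is exact on every such sequence. Hence $w$ determines $T^1$, and the cokernel of any injection $T^1\to T^0$ lies in $\cS_T(w)$. So $\cS_T(w)$ is irreducible. For a general injection, the summands common to $T^1$ and $T^0$ cancel. Thus a general $M\in\cS_T(w)$ has a resolution $0\to A^1\to A^0\to M\to0$ in $\add T$ where $A^0$ and $A^1$ have no common summand.

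For mutable $k$, the numbers
\[
\epsilon=[T_k\oplus T_k',M]-[E_k,M],\qquad\epsilon'=[T_k\oplus T_k',M]-[E_k',M]
\]
are the dimensions of the cokernels of $\Hom(E_k,M)\to\Hom(T_k,M)$ and $\Hom(E'_k,M)\to\Hom(T'_k,M)$. If $T_k$ is not a summand of $A^0$, then each map $T_k\to M$ lifts to $A^0$ and then extends to $E_k$, so $\epsilon=0$. If $T_k$ is not a summand of $A^1$, then each map $T_k'\to M$ lifts to $A^0$ and then extends to $E_k'$, so $\epsilon'=0$. Therefore $\min(\epsilon,\epsilon')=0$, which is \eqref{eq:exch}.

Tropical mutation thus injects the set of vectors $w$ occurring for $T$ into the corresponding set for an adjacent seed. By symmetry, the number of nonempty $\cS_T(w)$ does not depend on $T$. For $T^\circ$, we have $[\Lambda\otimes X,M]=\dim\Hom_Q(X,M)$, and the matrix $(\dim\Hom_Q(X,X'))$ is unitriangular. So the $\cS_{T^\circ}(w)$ are the sets in (M1), and the number in question is the number of components. It follows that for every $T$ the closures of the $\cS_T(w)$ are exactly the components. This proves the first claim.

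The number $-v_Y(\hat y_k)=[E_k',M]-[E_k,M]$ is additive along the resolution, and it equals $\delta_{jk}$ for $M=T_j$. So it is the multiplicity of $T_k$ in $A^0$ minus that in $A^1$. If $v_Y$ is in the chamber of $T$, then $A^1$ is projective, hence injective, and the resolution splits.
\end{proof}

For any module $M$ of dimension vector $\gamma=\sum\gamma_i\alpha_i$, we have
\begin{equation}\label{eq:three}
[S_i,M]=\soc_iM,\qquad[\rad P_i,M]=\tp_iM-\gamma_i+\sum_{j\sim i}\gamma_j,\qquad[P_i/\soc P_i,M]=\gamma_i-\pi_i(M),
\end{equation}
where $\pi_i(M)$ counts the summands $P_i$ of $M$. The second formula comes from the presentation $P_i\to\bigoplus_{j\sim i}P_j\to\rad P_i\to0$. The third holds because a map out of $P_i$ which is nonzero on the socle is a split injection.

Let $\cP^\nu_{\kappa\lambda}$ be the set of tropical points with $v(P_i)=\gamma_i$ and
\[
v(S_i)\le\langle\kappa,\alpha_i^\vee\rangle,\qquad v(\rad P_i)\le\langle\lambda,\alpha_i^\vee\rangle-\gamma_i+\sum_{j\sim i}\gamma_j,\qquad v(P_i/\soc P_i)\le\gamma_i
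\]
for all $i$, where $\gamma=\lambda-\mu$. We use the coordinates of $T^\circ$. Then $\cP^\nu_{\kappa\lambda}$ is a rational polyhedron, and dilating the weights dilates it.

\begin{lemma}\label{points}
The integer points of $\cP^\nu_{\kappa\lambda}$ are the $v_Y$ with $Y\in\irr^\nu_{\kappa\lambda}$.
\end{lemma}
\begin{proof}
These $v_Y$ lie in the polyhedron by \eqref{eq:three}. Conversely let $v$ be an integer point. The point $w=[-,\Lambda]$ is flat, since $\Lambda$ is injective. The coordinates of $v_Y$ are a unimodular linear function of the multiplicities of the indecomposables in the restriction to $Q$, and every indecomposable occurs in the restriction of $\Lambda$. So for large $s$ the point $v+sw$ comes from a component. By the third formula in \eqref{eq:three}, its general module has the form $M\oplus\Lambda^s$. Then $[X,M]=v(X)$ for the summands $X$ of $T^\circ$ and for the modules $X$ in \eqref{eq:three}. So $M$ satisfies the required bounds on top and socle. By semicontinuity, so does the general module with the same restriction to $Q$. Its component $Y$ has $v_Y=v$.
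\end{proof}

\begin{corollary}\label{minimalrigid}
Let $Y\in\irr^\nu_{\kappa\lambda}$. If $v_Y$ is minimal in $\cP^\nu_{\kappa\lambda}$ for the coordinatewise order, then the general module of $Y$ is rigid and $\varphi_Y$ is a cluster monomial.
\end{corollary}
\begin{proof}
Let $\Gamma$ consist of the mutable variables among the summands of $T^\circ$, $S_i$, $\rad P_i$ and $P_i/\soc P_i$. A point with the frozen values of $v_Y$ which is below $v_Y$ on $\Gamma$ lies in $\cP^\nu_{\kappa\lambda}$. So $v_Y$ is $\Gamma$-minimal. Apply Proposition \ref{criterion} and Lemma \ref{generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{points}, $\cP^\nu_{\kappa\lambda}$ is nonempty and its rational points have nonnegative coordinates. So the sum of the coordinates attains its minimum at a rational point. Clear denominators and apply Corollary \ref{minimalrigid}.

In types $D$ and $E$ the highest root $\theta$ is a fundamental weight $\omega_a$. The Lie bracket shows that the multiplicity space for $\kappa=\lambda=\nu=\theta$ is nonzero. A general module $M$ of a component in $\irr^\theta_{\theta\theta}$ has dimension vector $\theta$, top $S_a$ and socle $S_a$. It is not simple, so $\dim\End M\ge2$. By \cite[Lemma 1]{CB}, $\dim\Ext^1(M,M)=2\dim\End M-(\theta,\theta)>0$. Cluster monomials are dual semicanonical vectors of rigid components, so none lies in this space.
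\end{proof}

\subsection{Tableaux}
Now let $Q$ be $1\to2\to\dots\to m-1$. A $\Lambda$-module is a graded $\CC[x,y]$-module supported in degrees $1,\dots,m-1$, where $\deg x=1$ and $\deg y=-1$. Let $[a,b)$ be the indecomposable representation of $Q$ supported on $a,\dots,b-1$, and put $T_{ab}=\Lambda\otimes[a,b)$. Given a tableau $\tau$, let $Y_\tau$ be the component in which $[a,b)$ has multiplicity $n_{ab}$. The following dictionary is well known.

\begin{lemma}\label{dictionary}
The $\varphi_{Y_\tau}$ with $\tau\in\cT(\lambda)_\mu$ form a basis of $L(\lambda)_\mu$, and $\irr^\nu_{\kappa\lambda}$ consists of the $Y_\tau$ with $\tau$ $\kappa$-dominant. Moreover
\[
v_{Y_\tau}(T_{ij})=\sum_{a\le i<b\le j}n_{ab}=h_\tau(i,j)-h_\tau(0,j)-h_\tau(i,i)+h_\tau(0,i).
\]
\end{lemma}
\begin{proof}
Fix $x$ with multiplicities $n_{ab}$. Then $y$ is an arbitrary $\CC[x]$-linear map of degree $-1$. It has one free parameter from a summand $[a',b')$ to a summand $[a,b)$ if $a<a'\le b<b'$, and none otherwise. The maps it induces on the cokernel and kernel of $x$ are thus general matrices of staircase shape. By K\"onig's theorem,
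\[
\tp_iM=\max_{i<j\le m+1}\Big(\sum_{b\ge j}n_{ib}-\sum_{b>j}n_{i+1,b}\Big),\qquad
\soc_jM=\max_{0\le i\le j}\Big(\sum_{a\le i}n_{a,j+1}-\sum_{a<i}n_{aj}\Big).
\]
The bound on the top says that the numbers $\lambda_a^{(j)}=\lambda_a-\sum_{b>j}n_{ab}$ form a GT-pattern. The bound on the socle is \eqref{eq:LR}. Finally $[T_{ij},M]$ is the dimension of the kernel of $x^{j-i}$ on $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $h_\tau$ be the hive of Proposition \ref{minhive}. Lemmas \ref{points} and \ref{dictionary}, applied to all dilations of the weights, show that $\cP^\nu_{\kappa\lambda}$ is a translate of the polytope of hives with border $(\kappa,\lambda,\nu)$. By Corollary \ref{minimalrigid}, the general module $M$ of $Y_\tau$ is rigid and $\varphi_M$ is a cluster monomial.

We now identify $\varphi_M$ with $b_\tau$. Let $L_{\le\tau}\subset L(\lambda)_\mu$ consist of the vectors which, for each $j$, lie in the sum of the $GL(j)$-isotypic components with highest weight at most $\lambda^{(j)}_\tau$ in dominance order. The Gelfand--Tsetlin basis shows that its dimension is the number of $\sigma\in\cT(\lambda)_\mu$ with $h_\sigma\le h_\tau$.

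We claim that $\varphi_{Y_\sigma}\in L_{\le\sigma}$ for every $\sigma$. Suppose that it has a nonzero $GL(j)$-isotypic component of highest weight $\eta$. Then some monomial in $e_1,\dots,e_{j-1}$ of weight $\eta-(\mu_1,\dots,\mu_j)$ does not kill it. So a general module of $Y_\sigma$ has a submodule of this dimension vector. This submodule vanishes in degree $j$, so $x^{j-i}$ kills its part of degree $i$. By Lemma \ref{dictionary}, $\eta_1+\dots+\eta_i$ is at most the sum of the first $i$ parts of $\lambda^{(j)}_\sigma$. This proves the claim.

Thus $L_{\le\tau}$ is spanned by the $\varphi_{Y_\sigma}$ with $h_\sigma\le h_\tau$. By the minimality of $h_\tau$,
\[
L_{\le\tau}\cap L(\lambda)^\kappa_\mu=\CC\varphi_M .
\]
The MV basis is compatible with $L(\lambda)^\kappa_\mu$, and with the isotypic filtrations of standard Levi subgroups \cite{BGL}. So some $b_\sigma$, with $\sigma$ $\kappa$-dominant, is a multiple of $\varphi_M$.

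In a biperfect basis, the highest nonzero divided power of $e_i$ sends a basis vector to the basis vector at the top of its $i$-string in the crystal \cite[\S2]{BKK}. Applying such operators with $i<j$ to $b_\sigma$ produces a $GL(j)$-highest weight vector of weight $\lambda_\sigma^{(j)}$. Hence $h_\sigma\le h_\tau$, and so $\sigma=\tau$. Applying them with all $i$ carries both $b_\tau$ and $\varphi_M$ to $1$. Therefore $b_\tau=\varphi_M$.

The hive $h_{d\tau}=dh_\tau$ is minimal as well, and the general module of $Y_{d\tau}$ is the rigid module $M^d$. So $b_{d\tau}=\varphi_M^d$. These cluster monomials are dual canonical by \cite{KKKO}.
\end{proof}

\subsection{Hall varieties}
\begin{proof}[Proof of Theorem \ref{thmB}]
Transposition preserves Littlewood--Richardson coefficients. So we may treat the Hall variety $\mathcal H$ of the transposed partitions $\kappa^T,\lambda^T,\nu^T$, where $\kappa,\lambda,\nu$ have at most $m$ parts. Let $R=\CC[t]/t^m$ and $R_i=\CC[t]/t^i$. The stable endomorphism algebra of $R_\bullet=\bigoplus_{i<m}R_i$ is $\Lambda$, and $\underline{\Hom}(R_\bullet,-)$ identifies the stable category of $R$ with the projective $\Lambda$-modules.

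Let $A$ and $B$ be $R$-modules of types $\kappa^T$ and $\lambda^T$. Then $P=\underline{\Hom}(R_\bullet,B)$ is projective with $\tp_iP=\lambda_i-\lambda_{i+1}$, and $I=\Ext^1_R(R_\bullet,A)$ is injective with $\soc_iI=\kappa_i-\kappa_{i+1}$. Sending an extension $0\to A\to E\to B\to0$ to its connecting map gives an isomorphism $\Ext^1_R(B,A)\cong\Hom_\Lambda(P,I)$. At the vertex $i$, the connecting map has rank
\[
\dim\ker t^i|_A+\dim\ker t^i|_B-\dim\ker t^i|_E .
\]
So $E$ has type $\nu^T$ exactly when the image has dimension vector $\lambda-\mu$.

The rigid module $M$ from the proof of Theorem \ref{thmA} is a quotient of $P$ and a submodule of $I$. It is therefore the image attached to some point of $\mathcal H$. The image attached to $A'\in\mathcal H$ is, at the vertex $i$, the cokernel of $\ker t^i|_E\to\ker t^i|_{E/A'}$. All the ranks involved are constant, so these images form an algebraic family of $\Lambda$-modules. Since $M$ is rigid, the locus where the image is isomorphic to $M$ is open.

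This locus is a single orbit. Two surjections $P\to M$ differ by an automorphism of $P$, and two injections $M\to I$ differ by an automorphism of $I$. These lift to automorphisms of $B$ and $A$, because units lift along surjections of finite-dimensional algebras. So any two extensions with image $M$ are isomorphic as exact sequences, and the isomorphism of their middle terms centralizes $t$.
\end{proof}

\begin{thebibliography}{FGMRZ26}
\bibitem[BCDLT10]{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li and D. Timotin, \emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. 258 (2010).
\bibitem[BFZ05]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III}, Duke Math. J. 126 (2005).
\bibitem[BGL24]{BGL} P. Baumann, S. Gaussent and P. Littelmann, \emph{Bases of tensor products and geometric Satake correspondence}, J. Eur. Math. Soc. 26 (2024).
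\bibitem[BK12]{BK} P. Baumann and J. Kamnitzer, \emph{Preprojective algebras and MV polytopes}, Represent. Theory 16 (2012).
\bibitem[BKK21]{BKK} P. Baumann, J. Kamnitzer and A. Knutson, \emph{The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures}, with an appendix by A. Dranowski, J. Kamnitzer and C. Morton-Ferguson, Acta Math. 227 (2021).
\bibitem[Buc00]{Buch} A. S. Buch, \emph{The saturation conjecture (after A. Knutson and T. Tao)}, Enseign. Math. 46 (2000). Section numbers refer to arXiv:math/9810180.
\bibitem[CB00]{CB} W. Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. 122 (2000).
\bibitem[Dra19]{Dra} A. Dranowski, \emph{Generalized orbital varieties for Mirkovi\'c--Vybornov slices as affinizations of Mirkovi\'c--Vilonen cycles}, arXiv preprint, May 2019.
\bibitem[Fei14]{Fei} J. Fei, \emph{Cluster algebras and semi-invariant rings I. Triple flags}, arXiv:1411.4693.
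\bibitem[FGMRZ26]{FGMRZ} T. Fell, T. Goertzen, L. Maltoni, A. Romanov and V. L. Zhang, \emph{The change of basis between dual canonical and Mirkovi\'c--Vilonen bases in type A}, arXiv:2612.34352.
\bibitem[FZ07]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV}, Compos. Math. 143 (2007).
\bibitem[GHKK18]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem[GLS05]{GLS05} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases and preprojective algebras}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).
\bibitem[GLS06]{GLS06} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006).
\bibitem[GLS11]{GLS11} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Kac--Moody groups and cluster algebras}, Adv. Math. 228 (2011).
\bibitem[GLS12]{GLS12} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Generic bases for cluster algebras and the Chamber Ansatz}, J. Amer. Math. Soc. 25 (2012).
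\bibitem[GS15]{GS} A. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. 202 (2015).
\bibitem[KKKO18]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem[KT99]{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\CC)$ tensor products I}, J. Amer. Math. Soc. 12 (1999).
\bibitem[KTW04]{KTW} A. Knutson, T. Tao and C. Woodward, \emph{The honeycomb model of $GL_n(\CC)$ tensor products II}, J. Amer. Math. Soc. 17 (2004).
\bibitem[Lec03]{Lec} B. Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups 8 (2003).
\bibitem[Lus00]{Lus} G. Lusztig, \emph{Semicanonical bases arising from enveloping algebras}, Adv. Math. 151 (2000).
\bibitem[Mag20]{Mag} T. Magee, \emph{Littlewood--Richardson coefficients via mirror symmetry for cluster varieties}, Proc. Lond. Math. Soc. 121 (2020).
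\bibitem[Mul16]{Mul} G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. 23 (2016).
\bibitem[Pla13]{Pla} P.-G. Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013).
\bibitem[Qin24a]{QinB} F. Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. 26 (2024).
\bibitem[Qin24b]{QinF} F. Qin, \emph{Applications of the freezing operators on cluster algebras}, arXiv:2407.03186. See also arXiv:2407.02480, \S3.
\bibitem[RS23]{RS} D. Rupel and S. Stella, \emph{Dominance regions for rank two cluster algebras}, Ann. Comb. 27 (2023).
\bibitem[YZ75]{YZ} P. L. Yu and M. Zeleny, \emph{The set of all nondominated solutions in linear cases and a multicriteria simplex method}, J. Math. Anal. Appl. 49 (1975).
\bibitem[Zel97]{Zel} A. Zelevinsky, \emph{Littlewood--Richardson semigroups}, arXiv:math/9704228.
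\end{thebibliography}
\end{document}
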